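\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{On Gluck twists and skein lasagna modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

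\begin{abstract}
We prove that the Khovanov skein lasagna module, with coefficients in any commutative ring, is unchanged by a Gluck twist on a null--homologous 2--sphere. In characteristic 2 the same holds for every 2--sphere with trivial normal bundle. Invariance was previously known over $\QQ$, by work of Ren, Sullivan, Wedrich, Willis and Zhang. It follows that neither integral nor mod $p$ skein lasagna modules can distinguish $S^4$ from a homotopy sphere obtained by a Gluck twist. The main ingredient is a nilpotence theorem for dotted annuli, which we prove by combining the belt trick with Ng's bound on the Thurston--Bennequin number.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Gluck twist} is a surgery on a smoothly embedded 2--sphere $S$, with trivial normal bundle, in the interior of a compact oriented 4--manifold $X$. A tubular neighborhood of $S$ has boundary $S^2\times S^1$. Let $\tau$ be the diffeomorphism of this boundary that rotates $S^2\times\{e^{it}\}$ through the angle $t$. Removing the neighborhood and gluing it back by $\tau$ produces a 4--manifold $X_S$ \cite{Gluck}. When $X=S^4$ the result is a homotopy 4--sphere, and these spheres are classical test cases for the smooth Poincar\'e conjecture.

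Let $\Sk(X;L;R)$ denote the Khovanov skein lasagna module of Morrison, Walker and Wedrich \cite{MWW}, where $L\subset\partial X$ is a framed oriented link and $R$ is a commutative ring. Ren and Willis showed that this invariant can distinguish homeomorphic compact 4--manifolds \cite{RW}. With rational coefficients, however, it cannot see a Gluck twist.

\begin{theorem}[Ren--Sullivan--Wedrich--Willis--Zhang \cite{RSWWZ}]
\label{thm:rational}
There is an isomorphism
\[\Sk(X;L;\QQ)\cong\Sk(X_S;L;\QQ).\]
\end{theorem}

Theorem \ref{thm:rational} gives no information about torsion or about positive characteristic. In Khovanov homology these carry 4--dimensional information of their own. For example, the Rasmussen invariants over different fields are different \cite{LZ}. This leaves the following question.

\begin{question}
\label{q:main}
Can the skein lasagna module over $\ZZ$, or over a finite field, distinguish a Gluck twist of $S^4$ from $S^4$?
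\end{question}

In this paper, we show that the answer is no.

\subsection{Gluck invariance}

Orient $S$. Each generator of the skein lasagna module has an algebraic intersection number $d$ with $S$, and this gives a splitting
\[\Sk(X;L;R)=\bigoplus_{d\in\ZZ}\Sk_d(X;L;R).\]
The module of $X_S$ splits in the same way, using the core of the reglued neighborhood.

\begin{theorem}
\label{thm:main}
For every commutative ring $R$, there is a bigraded isomorphism
\[\Sk_0(X;L;R)\cong\Sk_0(X_S;L;R).\]
In particular, if $[S]=0$ in $H_2(X;\QQ)$, then $\Sk(X;L;R)\cong\Sk(X_S;L;R)$.
\end{theorem}

Taking $X=S^4$ and $X=B^4$ answers Question \ref{q:main}.

\begin{corollary}
Let $\Sigma$ be obtained from $S^4$ by a Gluck twist. For every commutative ring $R$ and every framed oriented link $L\subset S^3$, there are bigraded isomorphisms
\[\Sk(\Sigma;\emptyset;R)\cong R\qquad\text{and}\qquad\Sk(\Sigma\setminus \mathrm{int}\,B^4;L;R)\cong\Sk(B^4;L;R).\]
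The last module is the Khovanov homology of $L$ over $R$.
\end{corollary}

In characteristic 2, no homological hypothesis is needed.

\begin{theorem}
\label{thm:char2}
Suppose that $2=0$ in $R$. For every $d\in\ZZ$ there is an isomorphism
\[\Sk_d(X;L;R)\cong\Sk_d(X_S;L;R)\]
that is homogeneous of a bidegree depending only on $d$. In particular, $\Sk(X;L;\FF_2)\cong\Sk(X_S;L;\FF_2)$ for every Gluck twist.
\end{theorem}

\begin{remark}
For odd $d$, both sides vanish over every ring. We do not treat even $d\neq0$ when $2\neq0$ in $R$, although Theorem \ref{thm:rational} covers that case over $\QQ$. See Section \ref{sec:discussion}.
\end{remark}

\subsection{Dotted annuli}

Since a Gluck twist is local, the problem concerns the modules of $S^2\times D^2$. Manolescu and Neithalath describe these as quotients of the Khovanov homology of links with many added {\it belts}, which are parallel copies of the attaching circle of the 2--handle \cite{MN}. The quotient inverts the {\it dotted annulus} that creates two new belts. It also takes coinvariants for the permutations of the belts.

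Over $\QQ$, taking coinvariants is exact, because it amounts to applying a symmetrizing idempotent \cite{HRW}. Sullivan and Zhang used this to compute the rational modules of $S^2\times D^2$ \cite{SZ}, and Theorem \ref{thm:rational} rests on their computation. The number of belts is unbounded, so the method requires every prime to be invertible. We instead prove a vanishing theorem that holds before any coinvariants are taken.

\begin{theorem}
\label{thm:nilpotence}
Let $C$ be a bounded complex of crossingless $(n,n)$--tangles over $R$. Suppose that $C\circ a$ is contractible for every crossingless matching $a$ of $n$ points. Close up $C$ and encircle its $n$ closing strands with any number of belts. Then every class in the resulting homology is annihilated by a sufficiently high power of the dotted annulus.
\end{theorem}

The proof combines three observations about the difference $q-h$ of the quantum and homological gradings.
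\begin{enumerate}
\item Adding $k$ belts lowers $q-h$ by at most $k$ plus a constant. This follows from Ng's bound \cite{Ng}.
\item Composing $C$ with many negative full twists makes $q-h$ arbitrarily large.
\item By the belt trick, any even number of full twists can be introduced by handle slides. A handle slide is injective once the dotted annulus is inverted.
\end{enumerate}

Several of these ideas have earlier sources. Ren and Willis used Ng's bound to prove vanishing theorems for skein lasagna modules \cite{RW}. The second observation is a form of Rozansky's stabilization of full twists \cite{Rozansky}, on which Khovanov homology for links in $S^1\times S^2$ is based \cite{Rozansky,Willis}. To compare $X$ with $X_S$ we use the diffeomorphism $X\#\CP\cong X_S\#\CP$. It was applied to the Rasmussen invariant in \cite{MMSW} and to skein lasagna modules in \cite{RW,RSWWZ}. Our contribution is Theorem \ref{thm:nilpotence}, and the deduction that the comparison map is invertible over every ring.

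\section{Skein lasagna modules}
\label{sec:background}

We fix the ring $R$ and usually omit it from the notation.

\subsection{Khovanov homology}

Let $\cC(n,m)$ be Bar-Natan's graded additive category over $R$ \cite{BN}. Its objects are sums of shifted crossingless tangles from $n$ points to $m$ points. Its morphisms are dotted cobordisms, and a component with two dots is zero. We write $\circ$ for composition of tangles, read from right to left, and $\one_n$ for the identity tangle. A {\it matching} is a circle--free crossingless tangle $a$ from $0$ to $n$ points. Its reflection is denoted $\overline a$.

A tangle diagram $T$ has a cube of resolutions $\br{T}$, in which a resolution with $i$ one--smoothings is placed in bidegree $(h,q)=(i,i)$. If $T$ is oriented and has $n_\pm$ crossings of each sign, the {\it normalized} complex is $\br{T}$ shifted by $(-n_-,n_+-2n_-)$. For a link $L$, its homology is $\Kh(L)$.

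A tangle cobordism induces a chain map that is well defined up to homotopy and sign. A dot on a strand induces a map $x$ with $x^2=0$. By neck cutting, attaching a band and then removing it induces the sum of the dots at its two feet, up to signs.

The signs can be fixed using $\mathfrak{gl}_2$ foams \cite{Blanchet}. That theory is equivalent to Bar-Natan's, compatibly with the gluing of tangles \cite{BHPW}. Skein lasagna modules are defined with the corrected signs, and we use these whenever we assert an exact equality of maps. Nothing in Section \ref{sec:nilpotence} depends on signs.

\subsection{Fillings and handles}

A {\it filling} of $(X,L)$ consists of
\begin{enumerate}
\item finitely many disjoint {\it input balls} in the interior of $X$,
\item a framed oriented link $L_i$ in the boundary of each input ball, with a {\it label} in $\Kh(L_i)$, and
\item a framed oriented surface in the complement of the input balls, running from $\bigcup L_i$ to $L$.
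\end{enumerate}
A filling of $(B^4,L)$ evaluates to an element of $\Kh(L)$. To evaluate it, join the input balls along arcs, take the tensor product of the labels, and apply the cobordism map of the surface.

The module $\Sk(X;L)$ is generated by fillings, subject to multilinearity in the labels, isotopy, and the replacement of the part of a filling inside a ball by its evaluation \cite{MWW}. The bidegree of a filling is the sum of the bidegrees of its labels plus $(0,\chi)$, where $\chi$ is the Euler characteristic of the surface. Here the quantum degree of a label is corrected by the writhe of its framed link.

We keep Bar-Natan's conventions for $\Kh$. In comparison with \cite{MN,RW}, this reverses the orientation of $X$ and the sign of $q$. Neither change affects the theorems of the introduction.

Let $K$ be a framed knot with tubular neighborhood $K\times\Delta$. A {\it configuration} is a finite set $\kk$ of signed points in the interior of the disk $\Delta$. It determines an oriented cable $K(\kk)$. There are three basic cobordisms between cables. A motion of the points gives a braid cobordism $b$. An oriented arc $\gamma\subset\Delta\setminus\kk$ gives an annulus
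\[U_\gamma: K(\kk)\rightarrow K(\kk\cup\partial\gamma)\]
that creates two oppositely oriented components. Placing a dot on this annulus gives $D_\gamma$.

\begin{theorem}[\cite{MN,MWW2}]
\label{thm:handles}
Let $X'$ be obtained from $X$ by attaching a 2--handle along a framed knot $K\subset\partial X\setminus L$. Capping off cables with parallel copies of the core induces an isomorphism
\[\Big(\bigoplus_{\kk}\Sk(X;L\cup K(\kk))\Big)\Big/\big(by\sim y,\ \ U_\gamma y\sim0,\ \ D_\gamma y\sim y\big)\ \cong\ \Sk(X';L).\]
Attaching a 4--handle does not change the skein lasagna module.
\end{theorem}

The proofs are general position arguments and apply over any ring.

\subsection{Gluing}

Let $N$ and $N'$ be compact oriented 4--manifolds with the same boundary $Y$, and fix $d\in H_1(Y)$. Consider maps
\[\Phi_J:\Sk(N;J)\rightarrow\Sk(N';J),\]
one for each framed oriented link $J\subset Y$ in the class $d$. We call them {\it natural} if they commute with attaching fillings of a collar $Y\times I$. The following is a form of the standard gluing principle for skein modules.

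\begin{lemma}
\label{lem:gluing}
Let $X=X_0\cup_YN$ and $X'=X_0\cup_YN'$. Let $\Sk_d$ denote the summand spanned by fillings that meet $Y$ in the class $d$. Natural maps $\Phi_J$ induce a map
\[\Phi:\Sk_d(X;L)\rightarrow\Sk_d(X';L),\qquad G_0\cup G_1\mapsto G_0\cup\Phi_J(G_1).\]
If every $\Phi_J$ is an isomorphism, so is $\Phi$.
\end{lemma}

\begin{proof}
Fix a bicollar $Y\times[-1,1]$. Call a level $Y\times\{t\}$ {\it good} for a filling $G$ if it misses the input balls and is transverse to the surface. Cutting along a good level and applying $\Phi_J$ gives an element of $\Sk_d(X';L)$. This element does not depend on the level, by naturality applied to the part of $G$ between two good levels.

Any filling acquires good levels once its input balls are shrunk sufficiently and its surface is extended radially. Given an isotopy $G_s$, shrink the balls uniformly so that every $G_s$ has a good level. A level that is good for $G_s$ remains good for nearby $s'$. The two halves of $G_{s'}$ are then obtained from those of $G_s$ by attaching the trace of an isotopy of $J$ to one half and its reverse to the other. By naturality, the resulting element is constant in $s$. The same argument shows that it is independent of the amount of shrinking.

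Finally, a ball in which an evaluation takes place can be shrunk by an isotopy until it misses a good level. The relation then holds in one of the two halves. Thus $\Phi$ is well defined. If the $\Phi_J$ are invertible, their inverses are natural and induce the inverse of $\Phi$.
\end{proof}

\section{Nilpotence}
\label{sec:nilpotence}

In this section we prove Theorem \ref{thm:nilpotence}.

\subsection{Setup}

Let $B=D^2\times I$ contain the vertical strands $\one_n$, oriented arbitrarily. Let $K\subset B$ be a horizontal 0--framed unknot encircling all of them. Suppose that $C$ is a bounded complex over $\cC(n,n)$ and that $J\subset B\setminus(K\times\Delta)$ is a framed oriented tangle with the same endpoints as $\one_n$. Define
\[H(C,J,\kk)\coloneqq\text{the homology of the closure of }C\circ\br{J\cup K(\kk)}.\]
We abbreviate $H(C,\one_n,\kk)$ to $H(C,\kk)$. Tangle cobordisms in $B\times I$ act on these groups, up to sign.

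We say that a complex $C$ over $\cC(n,m)$ {\it kills matchings} if $C\circ a$ is contractible for every matching $a$. For odd $n$ this condition is vacuous.

\begin{definition}
A class $y\in H(C,J,\kk)$ is {\it negligible} if $D_{\gamma_l}\cdots D_{\gamma_1}y=0$ for some disjoint arcs $\gamma_1,\dots,\gamma_l\subset\Delta\setminus\kk$.
\end{definition}

Theorem \ref{thm:nilpotence} states that if $C$ kills matchings, then every class in $H(C,\kk)$ is negligible.

Any two families of $l$ disjoint oriented arcs in $\Delta\setminus\kk$ are isotopic, so only the number of arcs matters. In particular, the arcs may be placed in any small subdisk. This has three consequences.
\begin{enumerate}
\item[(N1)] Negligible classes form a submodule.
\item[(N2)] If $D_\gamma y$ is negligible, so is $y$.
\item[(N3)] Let $\Delta'\subset\Delta$ be a small disk. A cobordism that is disjoint from $K\times\Delta'\times I$ takes negligible classes to negligible classes.
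\end{enumerate}
For (N3), note that such a cobordism commutes up to sign with dotted annuli in $K\times\Delta'$.

Normalizing $\br{T}$ adds the writhe of $T$ to $q-h$. Therefore the grading $q-h$ on the unnormalized complex $\br{T}$ is an invariant of the blackboard framed, unoriented tangle. Adding a negative curl raises it by $1$. A birth raises it by $1$ and a saddle lowers it by $1$. We define the {\it weight} of a homogeneous class in $H(C,J,\kk)$ to be
\[q-h+|\kk|.\]

For a bounded complex $C$ over $\cC(n,m)$, let $\nu(C)\in\ZZ\cup\{\infty\}$ be the supremum of the integers $M$ with the following property: $C$ is homotopy equivalent to a bounded complex built from circle--free diagrams placed in bidegrees with $q-h\geq M$. We need two formal properties of $\nu$.

First, suppose that $C$ has a finite, termwise split filtration whose subquotients all have $\nu\geq M$. Then $\nu(C)\geq M$, since $C$ is an iterated cone and each subquotient may be replaced by an equivalent complex. Second, composing with a fixed crossingless diagram lowers $\nu$ by at most a constant. Indeed, the composition creates a bounded number of circles, and each circle can be replaced by two copies of the empty diagram with quantum shifts $\pm1$.

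\subsection{A lower bound}

Ng proved that if an oriented link $L$ has a Legendrian representative $\Lambda$, then $\Kh^{h,q}(L;\ZZ)=0$ whenever $q-h<\tb(\Lambda)$ \cite{Ng}. Here $\tb$ is the total Thurston--Bennequin number, which includes twice each linking number. The same vanishing holds over $R$, because $\Kh^{h,q}(L;R)$ is determined by the integral groups in bidegrees $(h,q)$ and $(h+1,q)$.

\begin{lemma}
\label{lem:bound}
There is a constant $c_n$ with the following property. If $\nu(C)\geq M$, then for every configuration $\kk$ the group $H(C,\kk)$ vanishes in all weights less than $M-c_n$.
\end{lemma}

\begin{proof}
Filter $C$ by homological degree. There are only finitely many circle--free crossingless $(n,n)$--diagrams, so it suffices to treat the case where $C$ is one such diagram $t$ in bidegree $(0,0)$. Then $H(t,\kk)$ is the unnormalized homology of a link, namely the closure of $t$ together with $|\kk|$ belts. Orient this link arbitrarily and let $w$ be the writhe of its diagram.

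Fix a Legendrian representative of the closure of $t$ in which the $n$ strands in $B$ appear as parallel horizontal arcs of the front. Represent each belt by a standard Legendrian unknot with $\tb=-1$ whose upper arc crosses each of these strands twice. Place the belts side by side, and call the resulting link $\Lambda$.

The linking numbers contribute equally to $\tb(\Lambda)$ and to $w$, and each belt is 0--framed. Hence
\[\tb(\Lambda)-w=-c(t)-|\kk|\]
for a constant $c(t)$ that does not depend on $\kk$. By Ng's theorem, $H(t,\kk)$ is supported where $q-h\geq-c(t)-|\kk|$, that is, in weights at least $-c(t)$.
\end{proof}

\subsection{Full twists}

Let $F_n$ be the framed negative full twist. It is the braid $(\sigma_1\cdots\sigma_{n-1})^{-n}$ with one negative curl on each strand.

\begin{lemma}
\label{lem:twists}
Let $C$ be a bounded complex over $\cC(n,n')$ that kills matchings. Then
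\[\nu(C\circ\br{F_n^m})\rightarrow\infty\qquad\text{as }m\rightarrow\infty.\]
\end{lemma}

\begin{proof}
We induct on $n$. If $n=0$, then $C$ is contractible and there is nothing to prove. Let $n>0$ and set $\nu_m\coloneqq\nu(C\circ\br{F_n^m})$.

Remove the $n$ curls from $F_n$ and expand the braid as a cube of resolutions. Exactly one resolution is $\one_n$, and because of the curls it has $q-h=n$. After circles are removed, every other resolution is a sum of shifted diagrams $u\circ v$. Here $v$ goes from $n$ to $j$ points and $u$ goes from $j$ to $n$ points, for some $j<n$.

Expand the middle factor of $C\circ\br{F_n}\circ\br{F_n^{m-1}}$ in this way. The identity resolution contributes a subquotient with $\nu=\nu_{m-1}+n$. Each of the other subquotients is a shift of some $C\circ u\circ v\circ\br{F_n^{m-1}}$. The diagrams and shifts that occur form a finite list that is independent of $m$.

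The framed tangles $v\circ F_n$ and $F_j\circ v$ are isotopic. Thus there is a homotopy equivalence
\[C\circ u\circ v\circ\br{F_n^{m-1}}\simeq(C\circ u)\circ\br{F_j^{m-1}}\circ v\]
up to a shift that preserves $q-h$. The complex $C\circ u$ kills matchings of $j$ points. By induction, $\nu$ of the right side tends to infinity. We conclude that
\[\nu_m\geq\min(\nu_{m-1}+n,\ e_m)\]
for a sequence $e_m\rightarrow\infty$. Since $n>0$, it follows that $\nu_m\rightarrow\infty$.
\end{proof}

\subsection{Handle slides}

\begin{lemma}
\label{lem:slide}
Let $J'$ be obtained from $J$ by a framed handle slide over $K$ inside $B$. For each $\kk$ there is a configuration $\kk'$ and a weight--preserving map
\[s:H(C,J,\kk)\rightarrow H(C,J',\kk')\]
such that $y$ is negligible whenever $s(y)$ is negligible.
\end{lemma}

\begin{proof}
The tangle $J'$ is the band sum of $J$ with a longitude $K_2$ of $K$ that lies just outside $K\times\Delta$. Let $K_1$ be an oppositely oriented longitude just inside $K\times\Delta$, so that $K_1\cup K_2$ bounds a thin annulus. Let $s$ be the cobordism that creates $K_1\cup K_2$ along this annulus and then attaches the band from $J$ to $K_2$. It lowers $q-h$ by $1$ and adds the single belt $K_1$. Hence it preserves the weight.

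Let $s'$ be the cobordism that removes the band and then pushes $K_2$ into $K\times\Delta$ along the annulus. Neck cutting gives
\begin{equation}
\label{eq:slide}
s's=\pm D_\gamma\pm x\,U_\gamma,
\end{equation}
where $\gamma$ is a short arc and $x$ is the dot on $J$ at the foot of the band. The map $x$ commutes up to sign with $U_\gamma$ and $D_\gamma$.

Suppose that $s(y)$ is negligible. By (N3), so are $s's(y)$ and $x\,s's(y)$. Since $x^2=0$, the second of these is $\pm D_\gamma(xy)$. Thus $xy$ is negligible by (N2), and $x\,U_\gamma y$ is negligible by (N3). Equation \eqref{eq:slide} and (N1) now show that $D_\gamma y$ is negligible. By (N2), so is $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotence}]
By (N1), it suffices to consider a class $y\in H(C,\kk)$ that is homogeneous of some weight $M$. By Lemma \ref{lem:twists}, we can choose $m$ so that
\[\nu(C\circ\br{F_n^{2m}})>M+c_n.\]

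Perform 0--surgery on $K\subset B$. The horizontal disk bounded by $K$ closes up to a sphere, and $\one_n$ meets a neighborhood $S^2\times I$ of this sphere in a trivial framed braid. Since $\pi_1(SO(3))$ has order 2, this braid is isotopic in $S^2\times I$ to the framed braid $F_n^{2m}$, relative to the boundary. A generic isotopy crosses the core of the surgery torus finitely many times, and each crossing is a handle slide over $K$. Therefore $\one_n$ is related to $F_n^{2m}$ by framed isotopies in $B\setminus(K\times\Delta)$ and finitely many handle slides.

The isotopies induce isomorphisms that preserve weight and negligibility. Composing them with the maps of Lemma \ref{lem:slide}, we carry $y$ to a class of weight $M$ in
\[H(C,F_n^{2m},\kk')\cong H(C\circ\br{F_n^{2m}},\kk')\]
for some configuration $\kk'$. The bound of Lemma \ref{lem:bound} does not depend on $\kk'$, so this class is zero. Applying Lemma \ref{lem:slide} once for each slide shows that $y$ is negligible.
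\end{proof}

\section{Blowing down}
\label{sec:blowdown}

In this section we construct the map that will compare $X$ with $X_S$. We use two known results. In the first, the strands of $F_{2r}$ are oriented alternately up and down.

\begin{theorem}[Rozansky \cite{Rozansky}; see also \cite{Willis}]
\label{thm:rozansky}
Over $\ZZ$, the normalized complex of $F_{2r}$ is homotopy equivalent to a complex supported in homological degrees $h\geq0$ whose term in degree $0$ is a direct sum of shifted diagrams $a\circ\overline{a'}$, where $a$ and $a'$ are matchings.
\end{theorem}

Let $O_+$ be the $(+1)$--framed unknot and let $P$ be its trace, a punctured $\CP$. The next theorem is stated in our orientation convention. In \cite{MN} it concerns the disk bundle of Euler number $-1$.

\begin{theorem}[Manolescu--Neithalath \cite{MN}]
\label{thm:MN}
The summand of $\Sk(P;\emptyset;\ZZ)$ in homology class $0$ and homological degree $0$ is a copy of $\ZZ$ in quantum degree $0$.
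\end{theorem}

\subsection{The blow--down map}

Write $O_-(\kk)$ for the cable $O_+(\kk)$ viewed from the other side of $S^3$. It is a closed negative full twist. A cobordism $\rho$ between cables of $O_+$, read backwards, is a cobordism $\rho^\dagger$ between the corresponding links $O_-(\kk)$.

\begin{definition}
A family of classes $\eta_\kk\in\Kh(O_-(\kk))$ is {\it admissible} if
\[b^\dagger\eta_{b\kk}=\eta_\kk,\qquad U_\gamma^\dagger\eta_{\kk\cup\partial\gamma}=0,\qquad D_\gamma^\dagger\eta_{\kk\cup\partial\gamma}=\eta_\kk\]
for all braids $b$ and arcs $\gamma$.
\end{definition}

\begin{lemma}
\label{lem:blowdown}
An admissible family determines a map
\[\beta:\Sk(X\#\CP;L)\rightarrow\Sk(X;L)\]
as follows. Arrange that a filling meets a tubular neighborhood of the exceptional sphere in normal disks, indexed by a configuration $\kk$. Then replace this neighborhood by an input ball labeled $\eta_\kk$.
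\end{lemma}

\begin{proof}
Let $X^\circ$ be the complement of an open ball in $X$. Then $X\#\CP$ is obtained from $X^\circ$ by attaching a 2--handle along $O_+$ and a 4--handle. These two handles form a tubular neighborhood of the exceptional sphere, and the parallel cores of the 2--handle are normal disks. Refilling the ball as an input ball labeled $\eta_\kk$ gives a map
\[\Sk(X^\circ;L\cup O_+(\kk))\rightarrow\Sk(X;L).\]
Admissibility says that these maps respect the relations of Theorem \ref{thm:handles}.
\end{proof}

We now construct an admissible family over $\ZZ$. Call $\kk$ {\it balanced} if it has the same number $r$ of points of each sign. Projection to the summand in Theorem \ref{thm:MN} is a surjection $\epsilon:\Sk(P;\emptyset;\ZZ)\rightarrow\ZZ$. By Theorem \ref{thm:handles}, it is given by functionals
\[\epsilon_\kk:\Kh^{0,-2r}(O_+(\kk);\ZZ)\rightarrow\ZZ,\qquad\kk\text{ balanced},\]
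which we extend by zero to the other bidegrees and configurations.

The complexes of $O_+(\kk)$ and $O_-(\kk)$ are dual. The pairing is given by a cylinder joining two input balls, so $\rho^\dagger$ is adjoint to $\rho$. For balanced $\kk$, Theorem \ref{thm:rozansky} implies that $\Kh(O_+(\kk);\ZZ)$ vanishes in positive homological degrees. The universal coefficient theorem therefore gives
\[\Kh^{0,q}(O_-(\kk);\ZZ)\cong\mathrm{Hom}\big(\Kh^{0,-q}(O_+(\kk);\ZZ),\ZZ\big).\]
Let $\eta_\kk\in\Kh^{0,2r}(O_-(\kk);\ZZ)$ correspond to $\epsilon_\kk$, and set $\eta_\kk=0$ when $\kk$ is not balanced. This family is admissible because $\epsilon$ respects the relations of Theorem \ref{thm:handles}. Changing coefficients gives an admissible family over any ring, which we call the {\it balanced family}.

The corresponding map $\beta$ preserves the bigrading. It removes $2r$ disks from the surface and adds a label of bidegree $(0,2r)$ on a framed link of writhe zero.

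\subsection{The twisting map}
\label{sub:twisting}

Let $E\subset S^3$ be a $(+1)$--framed unknot. Let $J$ be a link that meets a spanning disk of $E$ in $n$ points, and let $J'$ be the result of inserting $F_n$ at this disk. Attaching a 2--handle along $E$ turns $B^4$ into $B^4\#\CP$. Blowing down returns $B^4$ with the boundary link $J'$. We obtain a map
\begin{equation}
\label{eq:twisting}
\Kh(J)=\Sk(B^4;J)\rightarrow\Sk(B^4\#\CP;J)\xrightarrow{\ \beta\ }\Sk(B^4;J')=\Kh(J').
\end{equation}

This map is local. The exceptional sphere is the union of the core of the 2--handle and a pushed--in spanning disk, and it meets $J\times I$ in $n$ points. Thus \eqref{eq:twisting} is given by a filling of $S^3\times I$ with one input ball, which is a product outside a neighborhood of the spanning disk.

Label this input ball by any class $\xi\in\Kh(O_-(\kk))$, and choose a cycle representing $\xi$. Taking the tensor product with this cycle and applying the cobordism map gives a chain map
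\[\theta_\xi:\one_n\rightarrow\br{F_n},\]
up to a grading shift. The map \eqref{eq:twisting} is induced, up to sign, by $\theta\coloneqq\theta_{\eta_\kk}$.

The class $\xi$ can be recovered from $\theta_\xi$. To see this, let $J$ be the closure of $\one_n$, which consists of $n$ meridians of $E$. The disks that they bound are normal disks to the exceptional sphere, and blowing down turns them into a product cylinder on $O_-(\kk)$. So the closure of $\theta_\xi$ takes the class of these disks to $\pm\xi$.

For the next two statements, let $n=2r$, orient the strands alternately, and use normalized complexes. If $\xi$ has bidegree $(0,2r)$, then $\theta_\xi$ has bidegree $(0,0)$. For a matching $a$, the tangle $F_n\circ a$ is isotopic to $a$, and every degree zero endomorphism of $a$ is a scalar. Hence $\theta_\xi\circ a$ is homotopic to a scalar $c_a(\xi)$ times the homotopy equivalence given by the isotopy.

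\begin{lemma}
\label{lem:detect}
Work over a field and let $\xi\in\Kh^{0,2r}(O_-(\kk))$. If $c_a(\xi)=0$ for one matching $a$, then $\xi=0$. In particular, $\Kh^{0,2r}(O_-(\kk))$ has dimension at most one.
\end{lemma}

\begin{proof}
If $\sigma:a\rightarrow a'$ is a saddle between matchings, then
\[(\theta_\xi\circ a')\,\sigma=(\br{F_n}\circ\sigma)(\theta_\xi\circ a).\]
Since $\sigma\neq0$, the vanishing of $c_a(\xi)$ implies that of $c_{a'}(\xi)$. Any two matchings are connected by saddles, so $\theta_\xi\circ a'$ is null--homotopic for every $a'$.

Replace $\br{F_n}$ by the complex of Theorem \ref{thm:rozansky}. This complex has no term in degree $-1$, so $\theta_\xi\circ a'$ is zero, not merely null--homotopic. Consider a component $\one_n\rightarrow a\circ\overline{a'}$ of $\theta_\xi$. Composing with $a'$ and capping off the circles $\overline{a'}\circ a'$ is the adjunction isomorphism
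\[\mathrm{Hom}(\one_n,a\circ\overline{a'})\cong\mathrm{Hom}(a',a).\]
Thus every component of $\theta_\xi$ vanishes, and so $\xi=0$.
\end{proof}

\begin{proposition}
\label{prop:equivalence}
For the balanced family over any ring, $\theta\circ a$ is a homotopy equivalence for every matching $a$.
\end{proposition}

\begin{proof}
It suffices to work over $\ZZ$. Let $c\coloneqq\eta_\emptyset\in\ZZ$. Apply \eqref{eq:twisting} to the unlink $J=\overline a\circ a$, with $E$ encircling its $n$ middle strands. The resulting map is $c_a(\eta_\kk)$ times an isomorphism.

On the other hand, $J$ can be isotoped off the spanning disk in the complement of $E$, and \eqref{eq:twisting} commutes with this isotopy. Afterwards the new input ball contains the empty link and is labeled $c$. So the map is also $c$ times an isomorphism. Therefore $c_a(\eta_\kk)=\pm c$ for every $r$ and every $a$.

Suppose that a prime $p$ divides $c$. By Lemma \ref{lem:detect}, every $\eta_\kk$ vanishes mod $p$. Then all values of $\epsilon$ are divisible by $p$, which contradicts its surjectivity. Hence $c=\pm1$.
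\end{proof}

\subsection{Characteristic 2}

Over $\FF_2$, the complexes $\br{T}$ and their cobordism maps do not depend on orientations. This lets us enlarge the balanced family.

\begin{proposition}
\label{prop:char2}
If $2=0$ in $R$, there is an admissible family for which $\theta\circ a$ is a homotopy equivalence for every even $n$, every orientation of the $n$ strands and every matching $a$. On fillings with a fixed algebraic intersection number with the exceptional sphere, the corresponding map $\beta$ is homogeneous.
\end{proposition}

\begin{proof}
It suffices to take $R=\FF_2$. Let $\kk$ be any configuration of $2r$ points. All balanced choices of signs on these points give the same normalization of the complex of $O_-(\kk)$. By Lemma \ref{lem:detect} and Proposition \ref{prop:equivalence}, the homology in bidegree $(0,2r)$ for this normalization is one--dimensional. Let $\eta_\kk$ be its nonzero element. It agrees with the balanced family for every balanced choice of signs. For odd $|\kk|$, set $\eta_\kk=0$.

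Each admissibility relation is now independent of the signs. It can therefore be checked with balanced signs, chosen to be opposite at the two ends of $\gamma$, and there it holds. The chain map $\theta$ is also independent of the signs, so Proposition \ref{prop:equivalence} applies to it.

Finally, $\beta$ changes the bidegree of a filling by $\deg\eta_\kk-(0,|\kk|)$. The relations for $b^\dagger$ and $D_\gamma^\dagger$ show that this depends only on the sum of the signs in $\kk$.
\end{proof}

\section{Gluck twists}
\label{sec:gluck}

\subsection{The local model}

Let $N=S^2\times D^2$ be the trace of the 0--framed unknot $K$, and let $Y=\partial N$. Let $E$ be an unlinked parallel copy of $K$ with framing $+1$. Let $W$ be obtained from $B^4$ by attaching 2--handles along both $K$ and $E$.

In $Y$, the curve $E$ is the equator of a sphere $S^2\times\{\mathrm{pt}\}$. One hemisphere passes through the surgery torus of $K$. The other is the flat disk that $E$ bounds in $S^3$. Each hemisphere closes up to an exceptional sphere in $W$.

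Blowing down the first sphere gives $N$ and identifies $\partial W$ with $Y$. Blowing down the second gives another copy $N'$ of the trace of $K$, and inserts $F_n$ into any $n$ strands that pass through the flat disk. The two boundary identifications are Dehn twists along complementary hemispheres, so they differ by one full rotation of the sphere. Consequently, if $X=X_0\cup_YN$, then $X_S=X_0\cup_YN'$. This is the standard proof that $X\#\CP\cong X_S\#\CP$; see \cite{GS}.

Fix an admissible family. For a framed oriented link $J\subset Y$, define
\[\Phi_J:\Sk(N;J)\rightarrow\Sk(N\#\CP;J)=\Sk(W;J)=\Sk(N'\#\CP;J)\xrightarrow{\ \beta\ }\Sk(N';J).\]
The first map moves a filling off the ball where the connected sum is taken. It is well defined by the statement on 4--handles in Theorem \ref{thm:handles}. Both arrows are supported in the interior, so the maps $\Phi_J$ are natural.

\begin{proposition}
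\label{prop:local}
Let $J\subset Y$ represent $d\in H_1(Y)\cong\ZZ$.
\begin{enumerate}
\item If $d$ is odd, then $\Sk(N;J)=\Sk(N';J)=0$.
\item If $d=0$, then $\Phi_J$ is an isomorphism for the balanced family.
\item If $d$ is even and $2=0$ in $R$, then $\Phi_J$ is an isomorphism for the family of Proposition \ref{prop:char2}.
\end{enumerate}
\end{proposition}

\begin{proof}
By naturality, we may isotope $J$ to be the closure of an $(n,n)$--tangle $T$, with $K$ and $E$ encircling the $n$ closing strands. Then $n\equiv d$ mod 2. In case (2), we also arrange that the orientations of these strands alternate. Let $J'$ be the closure of $T\circ F_n$, and set
\[A_\kk\coloneqq\Kh(J\cup K(\kk)),\qquad A'_\kk\coloneqq\Kh(J'\cup K(\kk)).\]
By Theorem \ref{thm:handles}, the modules $\Sk(N;J)$ and $\Sk(N';J)$ are quotients of $\bigoplus A_\kk$ and $\bigoplus A'_\kk$. Write $[y]$ for the image of a class $y$. Since $[D_\gamma y]=[y]$, a negligible class has $[y]=0$.

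If $n$ is odd, then every complex kills matchings. By Theorem \ref{thm:nilpotence}, all classes in $A_\kk$ and $A'_\kk$ are negligible. This proves (1).

We prove (2) and (3) together. The link $J$ misses the hemisphere that passes through the surgery torus. So the first arrow in $\Phi_J$ is induced by the inclusion $N\subset W$. The belts and the cores that cap them miss the second exceptional sphere. Therefore $\Phi_J[y]=[f(y)]$, where
\[f:A_\kk\rightarrow A'_\kk\]
is the twisting map \eqref{eq:twisting} of the link $J\cup K(\kk)$. This map is supported away from $K\times\Delta$, so it commutes with $b$, $U_\gamma$ and $D_\gamma$.

Let
\[C\coloneqq\Cone\big(\br{T}\circ\theta:\br{T}\rightarrow\br{T}\circ\br{F_n}\big).\]
This complex kills matchings, by Proposition \ref{prop:equivalence} in case (2) and by Proposition \ref{prop:char2} in case (3). Ignoring grading shifts, there is an exact sequence
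\[H(C,\kk)\rightarrow A_\kk\xrightarrow{\ f\ }A'_\kk\rightarrow H(C,\kk)\]
whose maps commute with dotted annuli up to sign. By Theorem \ref{thm:nilpotence}, every class in the outer terms is negligible. Writing $D^l$ for a product of $l$ dotted annuli, we conclude that
\begin{enumerate}
\item[(a)] every class in the kernel of $f$ is negligible, and
\item[(b)] for every $y'\in A'_\kk$, the class $D^ly'$ lies in the image of $f$ for large $l$.
\end{enumerate}

These two facts give an inverse to $\Phi_J$. For $y'\in A'_\kk$, use (b) to write $D^ly'=f(y)$, and set $\Psi(y')\coloneqq[y]$. Suppose that $y_1$ and $y_2$ arise from two such choices. Adding dotted annuli and applying a braid does not change $[y_1]$ or $[y_2]$, so we may assume that both choices use the same arcs. Then $f(y_1-y_2)=0$, and $[y_1]=[y_2]$ by (a). Thus $\Psi$ is well defined and linear.

Let $\rho$ be one of $b$, $U_\gamma$ or $D_\gamma$. Choose the arcs of $D^l$ away from the support of $\rho$. Then
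\[D^l\rho\,y'=\rho\,D^ly'=f(\rho\,y),\]
so $\Psi(\rho y')=[\rho y]$. Hence $\Psi$ respects the relations of Theorem \ref{thm:handles} and descends to $\Sk(N';J)$. By construction, it is inverse to $\Phi_J$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The intersection number of a filling with $S$ is the class in $H_1(Y)$ of its intersection with $Y$. So the splitting of the introduction is the one in Lemma \ref{lem:gluing}. Use the balanced family. By Proposition \ref{prop:local}, the natural maps $\Phi_J$ are isomorphisms for $d=0$, and they preserve the bigrading because $\beta$ does. Lemma \ref{lem:gluing} now gives the first statement.

By duality, $[S]=0$ in $H_2(X;\QQ)$ if and only if the generator of $H_1(Y)$ is nonzero in $H_1(X_0,\partial X;\QQ)$. This condition is the same for $X$ and $X_S$. When it holds, every filling of either manifold has $d=0$. This gives the second statement.
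\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char2}]
Use the family of Proposition \ref{prop:char2}. By parts (1) and (3) of Proposition \ref{prop:local}, the map $\Phi_J$ is an isomorphism for every $J$. Its bidegree depends only on $d$, since a filling in the image of $\Sk(N;J)$ meets the second exceptional sphere algebraically $d$ times. Now apply Lemma \ref{lem:gluing}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem \ref{thm:nilpotence} holds over every ring and for every orientation of the strands. The restriction to $d=0$ in Theorem \ref{thm:main} comes only from the admissible family. To treat an even $d\neq0$ over $\ZZ$, it would suffice to lift the classes of Proposition \ref{prop:char2} to integral generators with signs that make them admissible. We have not carried this out.

Skein lasagna modules are defined for $\mathfrak{gl}_N$ link homology for every $N$ \cite{MWW}. The handle slide argument of Lemma \ref{lem:slide} rests on neck cutting and the nilpotence of a dot, and both have analogues in that setting. However, Lemmas \ref{lem:bound} and \ref{lem:twists} and the results quoted in Section \ref{sec:blowdown} are specific to $N=2$.

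\begin{question}
Is the $\mathfrak{gl}_N$ skein lasagna module invariant under Gluck twists for $N\geq3$?
\end{question}

Finally, our argument uses the 2--sphere of square zero in an essential way. It does not apply to a homotopy sphere that is only known to become standard after a blow--up.

\begin{question}
Let $\Sigma$ be a homotopy 4--sphere with $\Sigma\#\CP\cong\CP$. Is $\Sk(\Sigma;\emptyset;\ZZ)\cong\ZZ$?
\end{question}

\end{document}
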